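\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{claim}{Claim}

\newcommand{\LL}{\mathcal L}
\newcommand{\GG}{\mathcal G}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\vol}{vol}

\title{A subquadratic bound on the order of positively Lin--Lu--Yau curved graphs with no $K_{2,t}$ minor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bai, Liu and Song showed that a connected graph with positive Lin--Lu--Yau curvature, minimum degree at least two and no $K_{2,t}$ minor has $O(t^4)$ vertices. We lower this bound to $O(t^{3/2}\log^{9/4}t)$, and to $O(t\log^2t)$ for regular graphs. We first show that every such graph on at least $1000t$ vertices has a balanced cut with $O(t\log^2t)$ edges. We then show that its diameter is $O(t^{1/2}\log^{1/4}t)$, which is sharp up to the logarithmic factor. We also give examples with $4t-11$ vertices.
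\end{abstract}

\section{Introduction}

A positive lower bound on the Ricci curvature of a complete Riemannian manifold limits its diameter and its volume. Ollivier~\cite{Ollivier} used optimal transport to carry Ricci curvature over to metric spaces, and Lin, Lu and Yau~\cite{LLY} derived from his definition a parameter-free curvature for graphs. Complete graphs and hypercubes show that positivity of this curvature does not by itself limit the number of vertices. We study how large a positively curved graph can be when $K_{2,t}$ is excluded as a minor.

Graphs are finite and simple, logarithms are natural, and all constants implicit in $O(\cdot)$ are absolute. For a graph $G$ with vertex set $V$, we write $|G|$, $\delta(G)$, $\Delta(G)$ and $\diam(G)$ for its order, minimum degree, maximum degree and diameter. Degrees and distances are denoted by $d(v)$ and $d(u,v)$, and a \emph{geodesic} is a shortest path between its ends. For $A\subseteq V$, let $N(A)$ be the set of vertices outside $A$ with a neighbor in $A$, let $N[A]:=A\cup N(A)$, and let $e(A,V\setminus A)$ be the number of edges leaving $A$. A nonempty set $A$ is \emph{connected} if $G[A]$ is connected. We identify components with their vertex sets.

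Let $G$ be connected and let $0\le\alpha<1$. The probability measure $m_x^\alpha$ has mass $\alpha$ at $x$ and mass $(1-\alpha)/d(x)$ at each neighbor of $x$. With $W$ denoting the Wasserstein-1 distance for the graph metric, put
\[
\kappa_\alpha(x,y):=1-\frac{W(m_x^\alpha,m_y^\alpha)}{d(x,y)}
\qquad\text{and}\qquad
\kappa(x,y):=\lim_{\alpha\to1}\frac{\kappa_\alpha(x,y)}{1-\alpha}.
\]
Then $\kappa$ is the \emph{Lin--Lu--Yau curvature}. We call $G$ \emph{positively curved} if it is connected and $\kappa$ is positive on every edge. In that case $\kappa$ is positive on all pairs of distinct vertices~\cite{LLY}. A real function $f$ on a subset of $V$ is \emph{$1$-Lipschitz} if $|f(u)-f(v)|\le d(u,v)$ throughout its domain. Let
\[
\LL f(v):=\frac1{d(v)}\sum_{u\in N(v)}\bigl(f(u)-f(v)\bigr).
\]

\begin{thm}[M\"unch and Wojciechowski~\cite{MW}]\label{t:MW}
For distinct vertices $x,y$ of a connected graph, $\kappa(x,y)$ is the infimum of $(\LL f(x)-\LL f(y))/d(x,y)$ over all $1$-Lipschitz $f:V\to\mathbb R$ with $f(y)-f(x)=d(x,y)$. The same holds with $1$-Lipschitz functions $f:N[x]\cup N[y]\to\mathbb Z$.
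\end{thm}

Thus, in a positively curved graph, a $1$-Lipschitz function of either kind satisfies
\begin{equation}\label{eq:mono}
\LL f(x)>\LL f(y)\qquad\text{whenever}\qquad f(y)-f(x)=d(x,y)>0.
\end{equation}

Lu and Wang~\cite{LW} showed that only finitely many planar graphs of minimum degree at least three are positively curved. Following work of Brooks et al.~\cite{BOSWY}, Liu, Lu and Wang~\cite{LLW} obtained the sharp bound of $10$ vertices for outerplanar graphs of minimum degree at least two. Let $\GG_t$ be the class of positively curved graphs with minimum degree at least two and no $K_{2,t}$ minor. Bai, Liu and Song determined the largest maximum degree in $\GG_t$ and deduced a bound on the order. We need the following form of their results.

\begin{thm}[Bai, Liu and Song~\cite{BLS}]\label{t:BLS}
If $t\ge4$ and $G\in\GG_t$, then $\Delta(G)\le2t+4$ and
\[
|G|\le(t+1)\left(\frac{\Delta(G)^2(\Delta(G)-1)}2+1\right)=O(t^4).
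\]
\end{thm}

Finiteness under a suitable minimum degree condition has since been proved for graphs with no $K_{s,t}$ minor by Esperet and Semaan~\cite{ES}, and, with polynomial bounds, for graphs with no $K_t$ minor by Song~\cite{Song}. Lu~\cite{Lu} treated excluded topological cliques. To our knowledge, $O(t^4)$ has remained the best bound for $\GG_t$. Our main result reduces the exponent from $4$ to $3/2+o(1)$.

\begin{thm}\label{t:main}
If $t\ge4$ and $G\in\GG_t$, then
\[
|G|=O\bigl(t^{3/2}\log^{9/4}t\bigr).
\]
Moreover, $|G|=O(\diam(G)\cdot t\log^2t)$, and $|G|=O(t\log^2t)$ if $G$ is regular.
\end{thm}

As in~\cite{BLS}, we compare a separator bound with an expansion bound. The separator used there comes from treewidth, and its vertices may meet on the order of $t^2$ edges. We find a much sparser cut.

\begin{thm}\label{t:cut}
Let $t\ge4$ and let $G\in\GG_t$ have $n\ge1000t$ vertices. Then there is a set $U\subseteq V$ with $n/4\le|U|\le3n/4$ and $e(U,V\setminus U)=O(t\log^2t)$.
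\end{thm}

In place of the spectral estimate of~\cite{BLS}, we bound the expansion in terms of the diameter, using the Laplacian separation principle of M\"unch~\cite{Munch}. The discrete Bonnet--Myers theorem~\cite{LLY} gives only $\diam(G)=O(t^2)$ for $G\in\GG_t$. We determine the correct exponent.

\begin{thm}\label{t:diam}
If $t\ge4$ and $G\in\GG_t$, then $\diam(G)=O(t^{1/2}\log^{1/4}t)$.
\end{thm}

\begin{prop}\label{p:examples}
For every $t\ge8$, the class $\GG_t$ contains a graph of order $4t-11$ and a graph of diameter $2\lfloor\sqrt{t+1}\rfloor-2$.
\end{prop}

So Theorem~\ref{t:diam} is sharp up to its logarithmic factor. The same is true of the regular case of Theorem~\ref{t:main}, because $K_{t+1}\in\GG_t$. We expect that $|G|=O(t)$ for all $G\in\GG_t$, but we have not proved this.

Sections~\ref{s:minor} and~\ref{s:curv} collect the consequences of the excluded minor and of the curvature that we use. Theorems~\ref{t:cut}, \ref{t:diam} and~\ref{t:main} are proved in Sections~\ref{s:cut}, \ref{s:diam} and~\ref{s:main}, and Proposition~\ref{p:examples} in Section~\ref{s:examples}.

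\section{Structural properties of graphs with no \texorpdfstring{$K_{2,t}$}{K(2,t)} minor}\label{s:minor}

If $G$ has no $K_{2,t}$ minor, then any two disjoint connected sets $A,B$ satisfy
\begin{equation}\label{eq:minor}
|N(A)\cap N(B)|<t.
\end{equation}
The first lemma supplies connected sets to which we shall apply~\eqref{eq:minor}.

\begin{lem}\label{l:leaves}
Let $H$ be a connected graph, let $r\ge1$ be an integer, and let $T,Z\subseteq V(H)$ with $Z\ne\emptyset$. If every vertex of $T$ is within distance $r$ of $Z$ in $H$, then $H$ has a connected set $B$ with $|N_H(B)\cap T|\ge|T|/r-3|Z|$.
\end{lem}

\begin{proof}
For some $i$ with $1\le i\le r$, the set $T_i$ of vertices of $T$ at distance exactly $i$ from $Z$ has at least $(|T|-|Z|)/r$ elements. Start with the set $B$ of vertices at distance less than $i$ from $Z$. Then $T_i\subseteq N_H(B)$, and $H[B]$ has at most $|Z|$ components. While $H[B]$ is disconnected, take a path that is shortest among all paths joining two of its components, and add its interior to $B$. By minimality, only the first and last interior vertices had a neighbor in $B$. Hence each of these fewer than $|Z|$ steps uses at most two vertices of $T_i$.
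\end{proof}

\begin{lem}\label{l:parents}
Let $G$ have no $K_{2,t}$ minor, let $A,B$ be disjoint connected sets, and let $v_1,\dots,v_m$ be distinct vertices outside $A\cup B$. Suppose that each $v_i$ has a neighbor in $A$ or two neighbors in $\{v_1,\dots,v_{i-1}\}$. Then fewer than $4t$ of the $v_i$ lie in $N(B)$.
\end{lem}

\begin{proof}
Let $S:=\{v_1,\dots,v_m\}$ and $X:=S\cap N(B)$. We define sets $P(v_i)$ recursively. If $v_i\in N(A)$, let $P(v_i):=\emptyset$. Otherwise choose two earlier neighbors of $v_i$. If both lie in $X$, let $P(v_i)$ consist of these two. If one of them, say $v_h$, is not in $X$, let $P(v_i):=P(v_h)$. By induction, either $P(v_i)$ is empty and $v_i$ is joined to $A$ by a path with interior in $S\setminus X$, or $P(v_i)$ consists of two earlier vertices of $X$, each joined to $v_i$ by such a path.

Put each vertex of $X$ into a set $Y$ independently with probability $1/2$. Then, for each $x\in X$ with $\emptyset\ne P(x)\subseteq Y$, delete one vertex of $P(x)$ from $Y$. The expected final size of $Y$ is at least $|X|/2-|X|/4$, so we may fix an outcome with $|Y|\ge|X|/4$. Let $A'$ be the component of $G[(A\cup S)\setminus Y]$ containing $A$. Every nonempty $P(x)$ with $x\in X$ has a vertex outside $Y$, so induction along the ordering shows that every vertex of $X$ has a neighbor in $A'$. Thus $Y\subseteq N(A')\cap N(B)$, and $|Y|<t$ by~\eqref{eq:minor}.
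\end{proof}

\section{Structural properties of positively curved graphs}\label{s:curv}

In this section $G$ is positively curved. The first lemma is a variant of~\cite[Lemma~1]{LW}, proved with the type of test function used in~\cite{BLS}.

\begin{lem}\label{l:local}
Let $x\in S\subseteq V$ and $z\in N(x)\setminus S$. Suppose that $z$ has at most $j$ neighbors in $S$ and at least one neighbor outside $S$. Then $Y:=N[z]\setminus S$ satisfies $|N(x)\cap N[Y]|>d(x)/(2j+2)$.
\end{lem}

\begin{proof}
Let $f(v):=\min\{d(v,Y),2\}$. Then $f(z)=0$ and $f(x)=1$, so~\eqref{eq:mono} gives
\[
\frac j{j+1}\ge\LL f(z)>\LL f(x)\ge1-\frac{2|N(x)\cap N[Y]|}{d(x)}.\qedhere
\]
\end{proof}

\begin{lem}\label{l:cutvertex}
Suppose that $\delta(G)\ge2$ and $|G|>\Delta(G)+1$.
\begin{enumerate}[(a)]
\item For every cut vertex $x$, exactly one component $M_x$ of $G-x$ is not contained in $N(x)$. It contains more than half of the neighbors of $x$.
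\item Every vertex is adjacent to at most four cut vertices of degree at least $17$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $C$ be a component of $G-x$, let $u\in C\cap N(x)$, and put $a(u):=|N(u)\setminus N[x]|$. Apply~\eqref{eq:mono} to the function equal to $-d(x,\cdot)$ on $C$ and to $d(x,\cdot)$ elsewhere. This gives
\begin{equation}\label{eq:cutvertex}
\frac{a(u)-1}{d(u)}<\frac{2|C\cap N(x)|}{d(x)}-1.
\end{equation}
If $C\not\subseteq N(x)$, we can choose $u$ with $a(u)\ge1$, and so $|C\cap N(x)|>d(x)/2$. Some component is of this kind because $|G|>\Delta(G)+1$. This proves~(a).

Now let $d(x)\ge17$. Put $P_x:=N(x)\setminus M_x$, $p:=|P_x|$ and $m:=d(x)-p$, so that $m\ge9$ and $p<m$. We show that
\begin{equation}\label{eq:balanced}
m-p\le3.
\end{equation}
Take $w\in P_x$, and let $Y:=N[w]\setminus\{x\}\subseteq P_x$ and $r:=|Y|=d(w)$. Then $2\le r\le p$. For $f:=\min\{d(\cdot,Y),2\}$ we have $1/r=\LL f(w)>\LL f(x)\ge(m-r)/(m+p)$. Hence $r(m-r)<m+p<2m$. Since $3(m-3)\ge2m$, either $r\ge m-2$ or $r=2$. In the first case $p\ge m-2$, and in the second $2m-4<m+p$. This proves~\eqref{eq:balanced}.

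Suppose that some $u\in N(x)$ has $a(u)\ge4$. Then $u\in M_x$ and $d(u)\le m+a(u)$. So~\eqref{eq:cutvertex} and~\eqref{eq:balanced} give $3/(m+4)<3/(2m-3)$, which is false for $m\ge9$. Thus every neighbor of $x$ has at most three neighbors outside $N[x]$.

It now suffices to show that two cut vertices $x,x'$ of degree at least $17$ cannot be adjacent. Suppose they are. Since $P_x\subseteq N(x)$ and $N(P_x)=\{x\}$, no vertex of $P_x$ is a cut vertex, and the same holds for $P_{x'}$. Hence $P_x$, $P_{x'}$ and $\{x,x'\}$ are pairwise disjoint. Let $f$ be $-1$ on $P_x$, $0$ at $x$, $1$ at $x'$, $2$ on $P_{x'}$, and $1/2$ elsewhere. Then $f$ is $1$-Lipschitz, and $d(x)\LL f(x)=(m+1)/2-p<0$ by~\eqref{eq:balanced}. By symmetry $\LL f(x')>0$, contrary to~\eqref{eq:mono}.
\end{proof}

The last lemma of this section is a consequence of the Laplacian separation principle of M\"unch~\cite[Theorem~5.1]{Munch}, which builds on work of Hua and M\"unch~\cite{HM}. We include a proof, using their extremal extensions, for completeness.

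\begin{lem}\label{l:separation}
Let $\emptyset\ne U\subsetneq V$. There are $\Omega\in\{U,V\setminus U\}$ and a $1$-Lipschitz function $f:V\to\mathbb R$ such that
\begin{enumerate}[(a)]
\item $\LL f\le0$ on $\Omega$, and
\item every $w$ with $N[w]\subseteq\Omega$ has a neighbor $w'$ with $f(w')=f(w)-1$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $Y:=V\setminus U$, $K:=N(Y)$ and $X:=U\setminus K$. Extend each $1$-Lipschitz function $\varphi$ on $K$ by
\[
\hat\varphi(v):=
\begin{cases}
\min_{x\in K}\bigl(\varphi(x)+d(x,v)\bigr)&\text{if }v\in Y\cup K,\\
\max_{x\in K}\bigl(\varphi(x)-d(x,v)\bigr)&\text{if }v\in X\cup K.
\end{cases}
\]
Both formulas give $\varphi$ on $K$, and no edge joins $X$ to $Y$, so $\hat\varphi$ is $1$-Lipschitz. Choose $\alpha<1$ such that $\kappa_\alpha$ is positive on every edge. The value of $\hat\varphi+(1-\alpha)\LL\hat\varphi$ at $v$ is the mean of $\hat\varphi$ under $m_v^\alpha$. Along an edge $uv$ it therefore changes by at most $W(m_u^\alpha,m_v^\alpha)\le1$. Fix $x_0\in K$. It follows that
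\[
\varphi\longmapsto\Bigl(\hat\varphi+(1-\alpha)\bigl(\LL\hat\varphi-\LL\hat\varphi(x_0)\bigr)\Bigr)\Big|_K
\]
is a continuous self-map of the compact convex set of $1$-Lipschitz functions on $K$ that vanish at $x_0$. By Brouwer's theorem it has a fixed point $\varphi$. Then $\LL\hat\varphi$ equals a constant $c$ on $K$.

If $c\le0$, take $\Omega:=Y$ and $f:=\hat\varphi$. For each $w\in Y$ there is $x\in K$ with $f(w)-f(x)=d(x,w)$. Then $\LL f(w)<c$ by~\eqref{eq:mono}, and the neighbor of $w$ on a geodesic to $x$ has value $f(w)-1$. If $c>0$, take $\Omega:=U$ and $f:=-\hat\varphi$. Then $\LL f<0$ on $K$, and the same argument applies to each $w\in X$.
\end{proof}

\section{Proof of Theorem~\ref{t:cut}}\label{s:cut}

Let $t$, $G$ and $n$ be as in Theorem~\ref{t:cut}. By Theorem~\ref{t:BLS}, we have $\Delta(G)+1<n/4$ and $\log n=O(\log t)$. Put
\[
j:=2\lceil20\log n\rceil\qquad\text{and}\qquad D:=40(j+1)^2.
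\]
A vertex is \emph{heavy} if its degree is at least $D$. A connected set $C$ is \emph{thin} if each of its vertices has at most $j$ neighbors outside $C$. Let $\partial C$ be the set of vertices of $C$ with a neighbor outside $C$, and let $T(C)$ be the set of those with a heavy neighbor outside $C$. Our set $U$ will be a union of thin sets, and two lemmas control the sets $T(C)$.

\begin{lem}\label{l:thin}
If $C$ is thin, $|C|\ge2$ and $T(C)\ne\emptyset$, then some connected set $B\subseteq C$ satisfies $|N(B)\cap\partial C|\ge\max\{7,|T(C)|/6\}$.
\end{lem}

\begin{proof}
Distances in this proof are taken in $G[C]$. Let $z\in T(C)$, let $x\notin C$ be a heavy neighbor of $z$, and let $b$ be the number of vertices of $\partial C$ within distance two of $z$. Put $Y:=N[z]\cap C$. Lemma~\ref{l:local} with $S=V\setminus C$ gives $|N(x)\cap N[Y]|>20(j+1)$. At most $b$ vertices of $N(x)\cap N[Y]$ lie in $C$. Each of the others has a neighbor in $Y\cap\partial C$, so there are at most $jb$ of them. Hence $b\ge20$.

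Let $Z$ be a maximal subset of $T(C)$ whose vertices are pairwise at distance at least five. At least $20|Z|$ vertices of $\partial C$ are within distance two of $Z$, and all of $T(C)$ is within distance four of $Z$. Let $\lambda$ be the maximum of $|N(B)\cap\partial C|$ over all connected $B\subseteq C$. Lemma~\ref{l:leaves}, applied with $r=2$ and with $r=4$, gives $\lambda\ge7|Z|$ and $\lambda\ge|T(C)|/4-3|Z|$. Thus $\lambda\ge7$ and $|T(C)|\le4\lambda+12\lambda/7\le6\lambda$.
\end{proof}

\begin{lem}\label{l:twosides}
\begin{enumerate}[(a)]
\item If $A$ is connected and $C$ is a thin component of $G-A$, then $|T(C)|\le6t$.
\item Let $A_1,A_2$ be disjoint connected sets. Let $\mathcal C$ be a set of thin components of $G-(A_1\cup A_2)$, each adjacent to both $A_1$ and $A_2$. Then $\sum_{C\in\mathcal C}|T(C)|\le18t$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (a) follows from Lemma~\ref{l:thin} and~\eqref{eq:minor}. In (b), fewer than $t$ members of $\mathcal C$ are single vertices, by~\eqref{eq:minor}. For every other $C\in\mathcal C$ with $T(C)\ne\emptyset$, take $B_C$ from Lemma~\ref{l:thin}, and let $L$ be the union of the sets $N(B_C)\cap\partial C$. There are at most $|L|/7$ such components. By symmetry, we may assume that at least half of $L$ lies in $N(A_1)$.

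Join each $B_C$ to $A_2$ by a shortest path with interior in $C$. This path contains at most one vertex of $L$. The union of $A_2$, the sets $B_C$ and these paths is connected and disjoint from $A_1$, so $|L|/2-|L|/7<t$ by~\eqref{eq:minor}. Therefore $\sum_{C\in\mathcal C}|T(C)|\le t+6|L|\le18t$.
\end{proof}

Random coloring is a familiar way to obtain disjoint connected sets in a highly connected graph; see~\cite{CGK}. We use it adaptively, to grow a connected set in small steps while the components of its complement stay thin.

\begin{proof}[Proof of Theorem~\ref{t:cut}]
Fix a vertex $o$. We run a random process in rounds. Each round starts with a connected set $B$ such that $|B|>3n/4$ and $A:=V\setminus B$ is connected and contains $o$. In the first round $B$ is the largest component of $G-o$, which is large enough by Lemma~\ref{l:cutvertex}(a).

At the start of a round, all of $A$ is colored red, regardless of earlier colors, and $B$ is uncolored. At any moment, a \emph{cell} is a component of the subgraph induced by the uncolored vertices. A cell is \emph{closed} if it is thin and has at most $n/2$ vertices, and \emph{open} otherwise. The round proceeds as follows.
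\begin{enumerate}[(1)]
\item Select a vertex of $B$ nearest to $o$, called the \emph{seed}, and color it blue.
\item While some vertex in an open cell has both a red and a blue neighbor, select the first such vertex in a fixed ordering of $V$. Color it red, blue or white, uniformly at random and independently of the past.
\end{enumerate}
Let $J$ be the set of vertices selected in the round. The red vertices form a connected set, and so do the blue vertices. Every white vertex is adjacent to both sets, and $A\cup J$ is connected. If some cell has more than $3n/4$ vertices at the end of the round, it becomes the next $B$; its complement is connected because every other cell is adjacent to $A\cup J$. Otherwise the process stops. There are at most $n$ rounds.

We regard $o$ as having been selected before the first round. By induction, at every moment and for every cell $C$, all vertices of $N(C)$ have already been selected.

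\begin{claim}\label{c:boundary}
In every round, $|N(B)|\le5t$.
\end{claim}

\begin{proof}
Let $r:=d(o,B)-1$, and let $A_i$ be the ball of radius $i$ about $o$. If $r\ge1$, then $N(B)\cap A_r\subseteq N(A_{r-1})$. So $|N(B)\cap A_r|\le t$ by~\eqref{eq:minor}, and this bound is trivial if $r=0$.

List the vertices outside $A_r$ that were selected in earlier rounds, in order of selection. The list contains $N(B)\setminus A_r$. A seed in the list was a nearest vertex to $o$ in a superset of $B$, so it has a neighbor in $A_r$. Every other vertex in the list has two neighbors selected before it, and each of these lies in $A_r$ or in the list. Lemma~\ref{l:parents} gives $|N(B)\setminus A_r|<4t$.
\end{proof}

\begin{claim}\label{c:short}
With probability at least $1-1/n$, every round has $|J|\le k:=\lceil6t+36\log n\rceil$.
\end{claim}

\begin{proof}
By~\eqref{eq:minor}, a round produces fewer than $t\le k/6$ white vertices. By Hoeffding's inequality, the probability that white occurs fewer than $k/6$ times among $k$ independent colors is at most $e^{-k/18}\le n^{-2}$. Sum over the rounds.
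\end{proof}

\begin{claim}\label{c:thin}
With probability at least $1-1/n$, all cells are thin at the end of every round.
\end{claim}

\begin{proof}
Fix a vertex $v$, and let $u_0,u_1,\dots$ be its selected neighbors in order of selection. Suppose that at the end of some round $v$ lies in an open cell and has more than $j$ neighbors outside it. Then $u_0,\dots,u_j$ have been selected. At the end of this round and of each earlier one, $v$ lies in an open cell, and so it does not have both a red and a blue neighbor.

Consequently none of $u_1,\dots,u_j$ was a seed, since $u_0$ would have been red in that round. Also, there is no $i$ with $1\le i\le j/2$ such that $u_{2i-1}$ received red and $u_{2i}$ received blue upon selection, since $u_{2i-1}$ would still be red in the round of $u_{2i}$. Each of these colors is uniform given the past. Hence the supposed event has probability at most $(8/9)^{j/2}\le n^{-2}$. Sum over $v$, and recall that closed cells are thin by definition.
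\end{proof}

\begin{claim}\label{c:closed}
With probability at least $1-1/n$, at the end of every round the closed cells $C$ with $|N(C)|\ge2$ satisfy $\sum_C|T(C)|\le216t(1+2\log n)$.
\end{claim}

\begin{proof}
Fix a round and condition on the earlier rounds. The round starts with a single open cell, and a closed cell is never changed during the round. Let $z_i$ be the $i$th vertex selected in the round, and let $\mathcal C_i$ be the set of closed cells $C$ with $|N(C)|\ge2$ created by coloring $z_i$. The set $\mathcal C_i$ does not depend on which color $z_i$ receives. Let $w_i:=\sum_{C\in\mathcal C_i}|T(C)|$. Let $X_i$ be the corresponding sum over those $C\in\mathcal C_i$ for which, once $z_i$ is colored, $N(C)$ contains both a blue and a non-blue vertex. Put $w_i=X_i=0$ for $i>|J|$.

Each $C\in\mathcal C_i$ is adjacent to $z_i$ and to a previously colored vertex. For $i\ge2$, at least one of the colors red and blue for $z_i$ therefore gives $X_i\ge w_i/2$. For the seed we have $X_1=w_1$. So in all cases $X_i\ge w_i/2$ with conditional probability at least $1/3$.

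Lemma~\ref{l:twosides}(b), applied to the blue set and to the union of the red and white sets, shows that $\sum_iX_i\le18t$ for every outcome. In particular $w_i\le36t$. As $1-e^{-y}\ge y/2$ for $0\le y\le1$,
\[
\mathbb E\bigl[e^{-X_i/(18t)}\bigm|\text{the past}\bigr]\le1-\tfrac13\bigl(1-e^{-w_i/(36t)}\bigr)\le e^{-w_i/(216t)}.
\]
Successive conditioning gives
\[
\mathbb E\exp\left(\sum_i\frac{w_i}{216t}-\sum_i\frac{X_i}{18t}\right)\le1,
\qquad\text{and so}\qquad
\mathbb E\exp\left(\sum_i\frac{w_i}{216t}\right)\le e.
\]
By Markov's inequality, $\sum_iw_i>216t(1+2\log n)$ with probability at most $n^{-2}$. Sum over the rounds.
\end{proof}

Fix an outcome for which the conclusions of Claims~\ref{c:short}--\ref{c:closed} hold, and consider the end of the last round. Since $n\ge1000t$, we have $|J|\le k\le n/4$. Thus the cells cover more than $n/2$ vertices, and each has at most $3n/4$ vertices. If some cell has at least $n/4$ vertices, let $U$ be that cell. Otherwise form $U$ by adding cells until $|U|\ge n/4$. In both cases $n/4\le|U|\le3n/4$.

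Let $Q:=N(B)\cup J$, so that $|Q|=O(t)$ by Claims~\ref{c:boundary} and~\ref{c:short}. Every edge leaving a cell ends in $Q$, and all cells are thin. Distinguishing whether the end in $Q$ is heavy, we obtain
\begin{equation}\label{eq:count}
e(U,V\setminus U)\le D|Q|+j\sum_{\text{cells }C}|T(C)|.
\end{equation}
Let $\mathcal P$ be the set of closed cells $C$ with $|N(C)|=1$, and let $T^*$ be the union of $T(C)$ over all other cells. At most one cell is open, so $|T^*|=O(t\log n)$ by Claim~\ref{c:closed} and Lemma~\ref{l:twosides}(a).

It remains to deal with $\mathcal P$. Let $X$ be the set of heavy vertices adjacent to a cell in $\mathcal P$, and let $x\in X$. As $B$ is connected, every cell has a neighbor in $J$, and so $x\in J$. The cells of $\mathcal P$ adjacent to $x$ are components of $G-x$ with at most $n/2$ vertices. Hence $x$ is a cut vertex, and these cells differ from $M_x$, which has at least $n-\Delta(G)-1$ vertices. By Lemma~\ref{l:cutvertex}(a), they have fewer than $|N(x)\cap M_x|$ vertices in total. Moreover $N(x)\cap M_x\subseteq Q\cup T^*$, because $x$ is a heavy vertex of $J$. Lemma~\ref{l:cutvertex}(b) now gives
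\[
\sum_{C\in\mathcal P}|T(C)|\le\sum_{x\in X}|N(x)\cap M_x|\le4|Q\cup T^*|=O(t\log n).
\]
By~\eqref{eq:count}, $e(U,V\setminus U)=O(t\log^2n)=O(t\log^2t)$.
\end{proof}

\section{Proof of Theorem~\ref{t:diam}}\label{s:diam}

We show that a large diameter forces a long geodesic on which most degrees are large, and that such a geodesic forces a large minor. The first step rests on the integrality that Lu and Wang~\cite{LW} used to bound positive curvature away from zero.

\begin{lem}\label{l:geodesic}
Let $G$ be a positively curved graph with $n$ vertices and diameter $R\ge40$. Then $G$ has a geodesic of length at least $R/5$ on which, for every $D>0$, at most $1+16D^2(\log n)/R$ vertices have degree at most $D$.
\end{lem}

\begin{proof}
Choose $p,q$ with $d(p,q)=R$, and apply Lemma~\ref{l:separation} to $U:=\{v:d(p,v)\le R/2\}$ to obtain $\Omega$ and $f$. For some $o\in\{p,q\}$, the set $\Omega$ contains every vertex at distance less than $R/2$ from $o$. Let $B_i$ be the ball of radius $i$ about $o$, let $\vol(B_i)$ be the sum of the degrees of its vertices, and put $k:=\lfloor R/4\rfloor$.

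Choose $w_0\in B_k$ with $\gamma:=-\LL f(w_0)$ minimum, so that $0\le\gamma\le1$. For $0\le i\le k$,
\[
\gamma\vol(B_i)\le-\sum_{v\in B_i}d(v)\LL f(v)\le e(B_i,V\setminus B_i)\le\vol(B_{i+1})-\vol(B_i),
\]
where the middle inequality holds because the contributions of the edges inside $B_i$ cancel. Hence $(1+\gamma)^{k+1}\le n^2$. Since $\log(1+\gamma)\ge\gamma/2$, we get $\gamma\le16(\log n)/R$.

Let $\ell:=k-1\ge R/5$. All vertices within distance $\ell$ of $w_0$ lie in $\Omega$. So Lemma~\ref{l:separation}(b) gives a path $w_0w_1\dots w_\ell$ in $\Omega$ with $f(w_i)=f(w_0)-i$. This path is a geodesic, and $\LL f(w_\ell)-\LL f(w_0)\le\gamma$. Since $f=\int_0^1\lfloor f+\theta\rfloor\,d\theta$, some function $g=\lfloor f+\theta\rfloor$ also satisfies $\LL g(w_\ell)-\LL g(w_0)\le\gamma$.

The function $g$ is integer-valued and $1$-Lipschitz, and $g(w_i)=g(w_0)-i$. By~\eqref{eq:mono}, the numbers $\LL g(w_i)$ increase strictly with $i$, so they are distinct and lie in an interval of length $\gamma$. As $\LL g(w_i)$ is an integer multiple of $1/d(w_i)$, its values at two vertices of degree at most $D$ differ by at least $1/D^2$. Thus at most $1+\gamma D^2$ of the $w_i$ have degree at most $D$.
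\end{proof}

In the next proof we follow a chain of overlapping bridges along the geodesic, as in the vine technique of Bondy and Locke~\cite{BL}.

\begin{lem}\label{l:vine}
Let $G$ be positively curved with no $K_{2,t}$ minor, and let $D\ge1000$. Suppose that $v_0v_1\dots v_\ell$ is a geodesic with $\ell\ge100$ on which at most $\ell/20$ vertices have degree less than $D$. Then $\ell D\le1300t$.
\end{lem}

\begin{proof}
Let $S:=\{v_0,\dots,v_\ell\}$. Call the components of $G-S$ \emph{pieces}, and call a piece \emph{trivial} if it has one vertex. If a vertex outside $S$ is adjacent to $v_h$ and $v_i$, then $|h-i|\le2$. In particular it has at most three neighbors in $S$.

\begin{claim}\label{c:bypass}
For each $i$ with $2\le i\le\ell-2$, some piece $C_i$ is adjacent to both $\{v_{i-2},v_{i-1}\}$ and $\{v_{i+1},v_{i+2}\}$. Moreover, $C_i$ is trivial for at most two values of $i$.
\end{claim}

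\begin{proof}
Suppose that there is no such piece. Then $X^-:=N(v_{i-1})\setminus S$ and $X^+:=N(v_{i+1})\setminus S$ are disjoint, and no edge joins them. A vertex of $X^-$ is not adjacent to any $v_h$ with $h>i$, nor to a neighbor of $v_{i+2}$ outside $S$. So it has distance at least three from $v_{i+2}$. Likewise, each vertex of $X^+$ has distance at least three from $v_{i-2}$. Put $f(v_h):=h-i$ for $|h-i|\le2$, and put $f:=-1$ on $X^-$ and $f:=1$ on $X^+$. Then $f$ is $1$-Lipschitz on $N[v_{i-1}]\cup N[v_{i+1}]$, and $\LL f(v_{i-1})=0=\LL f(v_{i+1})$, contrary to~\eqref{eq:mono}.

Let $g:=d(v_0,\cdot)$. If $C_i=\{z\}$, then $N(z)$ consists of $v_{i-1}$, $v_{i+1}$ and possibly $v_i$. So $g(z)=i$ and $\LL g(z)=0$. If also $C_h=\{z'\}$ with $h\ge i+2$, then $d(z,z')=h-i=g(z')-g(z)$, again contrary to~\eqref{eq:mono}.
\end{proof}

\begin{claim}\label{c:shared}
If $v_{i-1}$ and $v_i$ have degree at least $D$, then at least $D/3$ neighbors of $v_i$ lie in pieces adjacent to $v_{i-1}$.
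\end{claim}

\begin{proof}
Let $s$ be the number of these neighbors. Let $f$ be $0$ on $v_{i-1}$ and on the pieces adjacent to it, $1$ on the rest of $S$, and $2$ on the other pieces. Then $f$ is $1$-Lipschitz, and
\[
\frac2D\ge\LL f(v_{i-1})>\LL f(v_i)\ge1-\frac{2s+3}{d(v_i)}.
\]
Hence $2s+3>D-2$, and $s\ge D/3$.
\end{proof}

Put $i_0:=2$. As long as $i_k\le\ell-2$, choose $i_{k+1}\in\{i_k+1,i_k+2\}$ such that $v_{i_{k+1}}$ is adjacent to $C_{i_k}$. Let $i_m$ be the last term that is at most $\ell-2$. Then $m\ge(\ell-5)/2$.

Color $C_{i_0}$ blue and $v_0,\dots,v_{i_1-1}$ red. For $k=1,\dots,m$ in turn, do the following. If $C_{i_k}$ is not yet colored, give it the color of one of its neighbors in $\{v_{i_k-2},v_{i_k-1}\}$. Then give $v_{i_k},\dots,v_{i_{k+1}-1}$ the color opposite to that of $C_{i_k}$. The vertex $v_{i_k}$ is adjacent to $v_{i_k-1}$ and to $C_{i_{k-1}}$, and these have opposite colors. Hence both color classes remain connected. Finally, give the remaining vertices of $S$ the color of $v_{i_{m+1}-1}$, and give each remaining nontrivial piece the color of one of its neighbors. Both classes are still connected, and at most two trivial pieces are colored.

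Call $k\in\{1,\dots,m\}$ \emph{useful} if $v_{i_k-1}$ and $v_{i_k}$ have degree at least $D$ and $C_{i_{k-1}}$ is nontrivial. At least $m-\ell/10-2\ge\ell/3$ indices are useful. A useful index $k$ has \emph{type~1} if $v_{i_k-1}$ or $v_{i_k}$ is adjacent to a nontrivial piece whose color differs from its own, and \emph{type~2} otherwise. Let $q_1$ and $q_2$ count the indices of the two types.

Let $k$ have type~2. Then $v_{i_k}$ has the color of $C_{i_{k-1}}$, so $v_{i_k-1}$ and $v_{i_k}$ have opposite colors. Every piece adjacent to both is therefore trivial, and by Claim~\ref{c:shared} there are at least $D/3$ such pieces. A trivial piece arises in this way for at most two indices. By~\eqref{eq:minor}, at most $t-1$ uncolored vertices are adjacent to both colors. Thus $q_2D/3\le2(t+1)$.

Suppose that $q_1>0$. A vertex of $S$ belongs to $\{v_{i_k-1},v_{i_k}\}$ for at most two indices $k$. So, after exchanging the colors if necessary, there are $s\ge q_1/4$ distinct red vertices $x_1,\dots,x_s\in S$ of degree at least $D$ such that each $x_h$ has a neighbor $z_h$ in a nontrivial blue piece. Apply Lemma~\ref{l:local} with $j=3$. Since $x_h$ has at most two neighbors in $S$, at least $D/8-2$ of its neighbors lie in that piece, within distance two of $z_h$ there. The union $T$ of these sets of neighbors has at least $s(D/8-2)/3$ vertices. Now apply Lemma~\ref{l:leaves} to the blue subgraph, with $Z=\{z_1,\dots,z_s\}$ and $r=2$. Together with~\eqref{eq:minor}, this gives
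\[
t>\frac{s(D/8-2)}6-3s\ge\frac{sD}{100}.
\]
Hence $q_1D\le400t$, and $\ell D\le3(q_1+q_2)D\le1300t$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:diam}]
Let $n:=|G|$, $R:=\diam(G)$ and $D:=R/(100\sqrt{\log n})$. By Theorem~\ref{t:BLS}, $\log n=O(\log t)$. If $D<1000$, then $R=O(\sqrt{\log t})$. Otherwise $R\ge10^5$, and Lemma~\ref{l:geodesic} gives a geodesic of length $\ell\ge R/5$ on which at most $1+R/625\le\ell/20$ vertices have degree at most $D$. By Lemma~\ref{l:vine},
\[
\frac{R^2}{500\sqrt{\log n}}\le\ell D\le1300t.\qedhere
\]
\end{proof}

\section{Proof of Theorem~\ref{t:main}}\label{s:main}

M\"unch~\cite{Munch} used his separation principle to bound the Cheeger constant from below in terms of the diameter. For graphs, his inequality weights vertices by their degrees and contains a factor $1/\Delta(G)$. We need the following variant, which counts vertices and has no such factor.

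\begin{lem}\label{l:iso}
If $G$ is positively curved and $\emptyset\ne U\subsetneq V$, then
\[
\min\{|U|,|V\setminus U|\}\le\bigl(2\diam(G)+1\bigr)\,e(U,V\setminus U).
\]
\end{lem}

\begin{proof}
Let $R:=\diam(G)$ and $F:=e(U,V\setminus U)$, and take $\Omega$ and $f$ from Lemma~\ref{l:separation}. After adding a constant, we may assume that $0\le f\le R$. For $v\in\Omega$, put $a(v):=-d(v)\LL f(v)\ge0$. The edges inside $\Omega$ cancel in $\sum_{v\in\Omega}a(v)$, so this sum is at most $F$. Therefore
\[
RF\ge\sum_{v\in\Omega}f(v)a(v)=\sum_{uv\in E(G[\Omega])}\bigl(f(u)-f(v)\bigr)^2+\sum_{\substack{uv\in E(G)\\ v\in\Omega,\ u\notin\Omega}}f(v)\bigl(f(v)-f(u)\bigr).
\]
The last sum is at least $-RF$. By Lemma~\ref{l:separation}(b), all but at most $F$ vertices of $\Omega$ are the higher end of an edge of $G[\Omega]$ along which $f$ changes by $1$. So the sum of squares is at least $|\Omega|-F$, and $|\Omega|\le(2R+1)F$.
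\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
We may assume that $n:=|G|\ge1000t$. Take $U$ from Theorem~\ref{t:cut}. By Lemma~\ref{l:iso},
\[
\frac n4\le\bigl(2\diam(G)+1\bigr)\,e(U,V\setminus U)=O\bigl(\diam(G)\cdot t\log^2t\bigr).
\]
Theorem~\ref{t:diam} now gives $n=O(t^{3/2}\log^{9/4}t)$.

Suppose that $G$ is $r$-regular. By Theorem~\ref{t:MW}, the curvature of every edge is a positive integer multiple of $1/r$. Lin, Lu and Yau~\cite[Theorem~4.2]{LLY} proved that the least nonzero eigenvalue of $-\LL$ is at least the minimum curvature of an edge. So the least nonzero eigenvalue of the combinatorial Laplacian $-r\LL$ is at least $1$. The Rayleigh quotient of $\mathbf 1_U-|U|/n$ then gives $e(U,V\setminus U)\ge|U|(n-|U|)/n\ge3n/16$, and hence $n=O(t\log^2t)$.
\end{proof}

\section{Proof of Proposition~\ref{p:examples}}\label{s:examples}

We verify the curvature with integer-valued functions, as Theorem~\ref{t:MW} permits. If $N[x]=N[y]$ and $f(y)-f(x)=1$, then $\LL f(x)-\LL f(y)=1+1/d(x)$. Such edges therefore need no further attention.

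For the first graph, let $m:=t-2$. Take disjoint cliques $Q,Q_1,Q_2,Q_3$ with $|Q|=m$ and $|Q_i|=m-2$. For $i=1,2,3$, add a vertex $x_i$ with $N(x_i)=Q\cup Q_i$. This graph has $4m-3=4t-11$ vertices and minimum degree at least two. Each block has at most $t+1$ vertices, so there is no $K_{2,t}$ minor.

Consider an edge $ux_1$ with $u\in K\in\{Q,Q_1\}$, and let $f$ be $1$-Lipschitz with $f(u)=0$ and $f(x_1)=1$. On $K$, the function $f$ takes only the values $0$ and $1$. Let $s$ be the number of vertices of $K$ with value $1$. If $K=Q_1$, then
\[
\LL f(u)=\frac{s+1}{m-2}>\frac{s+2}{2m-2}\ge\LL f(x_1).
\]
If $K=Q$, then $\LL f(x_1)\le(s-2)/(2m-2)$. For $s=0$ we have $\LL f(u)\ge-1/(m+2)$. For $s\ge1$ we have $f(x_2),f(x_3)\ge0$, and so $\LL f(u)\ge(s+1)/(m+2)$. In both cases $\LL f(u)>\LL f(x_1)$. Thus the graph lies in $\GG_t$.

For the second graph, let $k:=\lfloor\sqrt{t+1}\rfloor\ge3$. Take disjoint cliques $S_1,\dots,S_{2k-1}$ with $|S_r|=\min\{r,2k-r\}$, and add all edges between consecutive cliques. This graph has minimum degree two and diameter $2k-2$. It has $k^2\le t+1$ vertices, and hence no $K_{2,t}$ minor. The degrees are $3r-1$ on $S_r$ for $r<k$, and $3k-3$ on $S_k$. Let $h:=r$ on $S_r$. Then $\LL h=2/(3r-1)$ on $S_r$ for $r<k$, and $\LL h=0$ on $S_k$.

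By symmetry it suffices to consider an edge $xy$ with $x\in S_r$, $y\in S_{r+1}$ and $r<k$. Then $\LL h(x)>\LL h(y)$ and $0<d(y)-d(x)\le3$. Let $f$ be $1$-Lipschitz with $f(x)=r$ and $f(y)=r+1$, and put $g:=f-h$ and $S_0:=\emptyset$. We have $g\ge0$ on $S_{r-1}\cup S_r$, $g\in\{-1,0\}$ on $S_{r+1}$, and $g\le0$ on $S_{r+2}$. As $g(x)=g(y)=0$,
\[
\LL g(x)-\LL g(y)\ge\left(\frac1{d(x)}-\frac1{d(y)}\right)\sum_{v\in S_{r+1}}g(v)-\frac1{d(y)}\sum_{v\in S_{r+2}}g(v).
\]
If $g$ vanishes on $S_{r+1}$, the right side is nonnegative. Otherwise $g\le-1$ on $S_{r+2}$, which has at least two vertices, and the right side is at least $\bigl(2-\frac{3r}{3r-1}\bigr)/d(y)>0$. Hence $\LL f(x)>\LL f(y)$, and this graph also lies in $\GG_t$.\qed

\begin{thebibliography}{99}

\bibitem{BLS}
S.~Bai, X.~Liu and Z.-X.~Song.
Positively Lin--Lu--Yau curved graphs with no $K_{2,t}$ minor.
arXiv:2610.05519, 2026.

\bibitem{BL}
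J.~A.~Bondy and S.~C.~Locke.
Relative lengths of paths and cycles in 3-connected graphs.
\emph{Discrete Math.}, 33:111--122, 1981.

\bibitem{BOSWY}
G.~Brooks, F.~Osaye, A.~Schenfisch, Z.~Wang and J.~Yu.
Outerplanar graphs with positive Lin--Lu--Yau curvature.
\emph{J. Comb.}, 16, 2025.

\bibitem{CGK}
K.~Censor-Hillel, M.~Ghaffari and F.~Kuhn.
A new perspective on vertex connectivity.
In \emph{Proceedings of the 25th ACM--SIAM Symposium on Discrete Algorithms}, 2014.

\bibitem{ES}
L.~Esperet and J.~Semaan.
Positive Lin--Lu--Yau curvature, planar graphs, and forbidden minors.
arXiv:2610.10307, 2026.

\bibitem{HM}
B.~Hua and F.~M\"unch.
Every salami has two ends.
arXiv:2105.11887, 2021.

\bibitem{LLY}
Y.~Lin, L.~Lu and S.-T.~Yau.
Ricci curvature of graphs.
\emph{Tohoku Math. J.}, 63:605--627, 2011.

\bibitem{LLW}
X.~Liu, L.~Lu and Z.~Wang.
On the size of outerplanar graphs with positive Lin--Lu--Yau Ricci curvature.
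arXiv:2409.13666, 2024.

\bibitem{Lu}
L.~Lu.
Topological clique exclusion in positively curved graphs.
arXiv:2611.33694, 2026.

\bibitem{LW}
L.~Lu and Z.~Wang.
On the size of planar graphs with positive Lin--Lu--Yau Ricci curvature.
\emph{European J. Combin.}, 135:104355, 2026.

\bibitem{Munch}
F.~M\"unch.
Ollivier curvature, isoperimetry, concentration, and log-Sobolev inequality.
arXiv:2309.06493, 2023.

\bibitem{MW}
F.~M\"unch and R.~K.~Wojciechowski.
Ollivier Ricci curvature for general graph Laplacians: heat equation, Laplacian comparison, non-explosion and diameter bounds.
\emph{Adv. Math.}, 356:106759, 2019.

\bibitem{Ollivier}
Y.~Ollivier.
Ricci curvature of Markov chains on metric spaces.
\emph{J. Funct. Anal.}, 256:810--864, 2009.

\bibitem{Song}
Z.-X.~Song.
On the maximum degree and order of $K_t$-minor-free graphs with positive Lin--Lu--Yau curvature.
arXiv:2610.08706, 2026.

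\end{thebibliography}
\end{document}
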